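# A convex floating body that rolls forever, and the return to equilibrium in John's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1950 F. John proved that a freely floating body lying beneath its own waterplane traps no water waves of high frequency. We show that the frequency restriction cannot be removed. In two and three dimensions, and at any depth, there is a smooth, strictly convex, stably floating body that rolls forever without radiating. In two dimensions we also classify the trapped modes of all John hulls and show that they occur only for a null set of ballasts. For every other ballast, heave and roll decay. After release from rest the decay is exponential in finite depth and obeys an explicit $t^{-2}$ law in deep water.

## 1. Problem and results

### 1.1 The model

Gravity and the water density equal $1$. The dimension is $d\in\{2,3\}$, the horizontal variable is $\mathbf x=x$ or $(x,y)$, the $z$-axis points up, and $R=|(\mathbf x,z)|$. The depth $h\in(0,\infty]$ is constant.

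The body has immersed part $B$, wetted surface $\Gamma$ and waterplane $W\subset\{z=0\}$. The water occupies $\Omega$, its free surface is $F$, and the normal $n$ points out of the water. *John's condition* says that $F$ encloses the body, with no bounded component, and that no point of $B$ lies beneath $F$.

Let $d=2$. The body has mass $m$, centre of mass $G=(x_G,z_G)$, and moment of inertia $I>0$ about $G$. Equilibrium means $m=|B|$ and $\int_B(x-x_G)=0$. Sway, heave and roll $q=(q_1,q_2,q_3)$ produce the displacement
$$\xi_q=\big(q_1-q_3(z-z_G),\ q_2+q_3(x-x_G)\big).$$
Define $N$ by $N\cdot q=\xi_q\cdot n$, and put $Lv=\int_\Gamma vN$. The inertia and hydrostatic matrices are
$$E=\operatorname{diag}(m,m,I),\qquad K=0\oplus K',\qquad K'=\begin{pmatrix}|W|&\int_W(x-x_G)\\ \int_W(x-x_G)&\int_W(x-x_G)^2+\int_B(z-z_G)\end{pmatrix}.$$
The equilibrium is *stable* if $K'>0$. The hull determines $m$ and $x_G$. We call the remaining pair $(z_G,I)$ the *ballast*. Stable ballasts form an open quadrant.

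John's equations [1], written for the dynamic pressure $p$, are
$$\Delta p=0\text{ in }\Omega,\quad p_{tt}+p_z=0\text{ on }F,\quad \partial_np=-N\cdot\ddot q\text{ on }\Gamma,\quad E\ddot q+Kq=Lp,\tag{1}$$
with $p_z=0$ on the bottom. The surface elevation is $p|_F$.

Let $\mathscr W$ be the space of functions that are locally $H^1$ in $\overline\Omega$ and have finite norm
$$\|u\|_\mu^2=\|\nabla u\|_{L^2(\Omega)}^2+\mu\|u\|_{L^2(F)}^2\qquad(\mu>0).$$
By Friedrichs' inequality it is a Hilbert space on which $L$ is bounded. Dot products are bilinear, as is the form
$$b_\lambda(u,v)=\int_\Omega\nabla u\cdot\nabla v-\lambda\int_Fuv.$$
The pair $(\lambda\varphi,q)\cos(\sqrt\lambda\,t)$ solves (1) when
$$b_\lambda(\varphi,v)=q\cdot Lv\quad\text{for all }v\in\mathscr W\text{ of bounded support},\tag{2}$$
$$Kq=\lambda(Eq+L\varphi).\tag{3}$$
For $d=2$ these test functions are dense in $\mathscr W$, by truncation and a logarithmic cutoff as in [17, §2].

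We call $q$ *wave-free* at $\lambda>0$ if (2) has a solution $\varphi\in\mathscr W$. A *trapped mode* is a nonzero solution of (2)–(3) with $\varphi\in\mathscr W$ and $\lambda>0$. Trapped modes are exactly the failures of uniqueness in the scattering problem for the free body [3, 4].

For $d=3$ there are six degrees of freedom [9, §2], but we need only bodies of revolution. For them $E$ and $K$ are diagonal, the entries for motions in the $(x,z)$-plane are as above, and stability means $K_{33}>0$. The other three components of $N$ are odd in $y$. Their equations therefore hold automatically for a motion in the $(x,z)$-plane with $\varphi$ even in $y$.

### 1.2 Previous results

**Uniqueness.** This question heads Ursell's list of open problems on linear water waves [5]. Under his condition, John [2] proved uniqueness at all frequencies for a fixed body, but only at high frequencies for a free one. The best later results, by Kuznetsov and Motygin [3] and Kuznetsov [4], keep a frequency restriction. In [4] it is $\lambda\ge\lambda_*$, where $\lambda_*$ is the largest root of $\det(\lambda E-K)=0$.

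M. McIver [6] found the first fixed trapping structure. Freely floating ones were found numerically in [7, 8] and rigorously in [3, 9]. All open-water examples known to me have several immersed parts, enclose part of the free surface, or are moored [10]. Whether a free body satisfying John's condition can trap a mode was left open.

**Return to equilibrium.** Ursell [11], completed by Crapper [12], found the $t^{-2}$ decay of a heaving half-immersed circular cylinder. For other shapes, large-time behaviour has been inferred from frequency-domain singularities [13]. A proof requires control of real poles and of large complex frequencies. Hazard and Loret [14] gave a spectral representation, and well-posedness was proved by Lannes and Paulsen [15] and by Ocqueteau and Tucsnak [16]. Maity, Ocqueteau and Tucsnak [17] proved local energy decay for a *fixed* obstacle.

### 1.3 New results

**Theorem 1.** *Let $d\in\{2,3\}$, $0<h\le\infty$ and $\lambda>0$. There is a stably floating body that satisfies John's condition and has a trapped mode at $\lambda$ in which it rolls. The body is symmetric about the vertical axis, its boundary is smooth with positive curvature, and its density is smooth and positive. For each $d$ and $h$, there are such examples with $\lambda/\lambda_*$ arbitrarily close to $1$.*

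Thus the threshold $\lambda_*$ cannot be lowered by any constant factor.

In the next two theorems $d=2$, and $\Gamma$ is a *John hull*. This means that $\Omega$ is Lipschitz and $\Gamma$ is a simple arc from $(-a,0)$ to $(a,0)$ whose other points lie in $\{|x|\le a,\ -h<z<0\}$. Corners, vertical sides and asymmetry are allowed.

**Theorem 2.** *For every John hull and every $\lambda>0$ the following hold.*

*(a) No nonzero translation is wave-free. The wave-free motions are the multiples of a single rotation $\xi=(z_0-z,\,x-x_0)$. Its centre $P=(x_0,z_0)$ and its potential $\varphi$ are unique and real-analytic in $\lambda$.*

*(b) A mode is trapped at $\lambda$ if and only if*
$$z_G=z_0+\frac1m\int_\Gamma\varphi n_x,\tag{4}$$
$$I=\frac1\lambda\Big(\int_W(x-x_0)^2+\int_B(z-z_G)\Big)-m|G-P|^2-\int_\Gamma\varphi\,\xi\cdot n,\tag{5}$$
$$2ax_0+\lambda\Big(m(x_G-x_0)+\int_\Gamma\varphi n_z\Big)=0.\tag{6}$$
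*For a symmetric hull, $x_0=0$ and (6) always holds.*

*In particular, the ballasts that trap a mode at some frequency lie on one analytic curve, and so form a set of measure zero.*

**Theorem 3.** *Fix a John hull and a stable ballast.*

*(a) There are only finitely many trapping frequencies. Heave and roll tend to zero in every finite-energy motion if and only if there are none.*

*(b) Release the body from rest in still water with displacement $q^0$. Then $q(t)$ is a finite sum of trapped-mode oscillations plus a remainder $\tilde q(t)$. If $h<\infty$, then for some $c>0$*
$$\tilde q(t)=(q_1^\infty,0,0)+O(e^{-ct}).$$
*If $h=\infty$, then for some $\kappa>0$*
$$\tilde q_1=q_1^\infty+O(t^{-\kappa}),\qquad \tilde q_2=-\frac{4a\,(q_2^0-x_Gq_3^0)}{\pi t^2}+O(t^{-2-\kappa}),\qquad \tilde q_3=O(t^{-2-\kappa}).$$
*In both cases*
$$q_1^\infty=q_1^0+\frac{A^0_{12}q_2^0+A^0_{13}q_3^0}{m+A^0_{11}},$$
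*where $A^0_{1j}$ are the zero-frequency limits of the added masses defined in §5.*

By Theorem 2, the trapped modes of a symmetric hull have no heave component. So for symmetric John hulls the heave asymptotics hold for $q_2$ itself, whatever the stable ballast.

The density in Theorem 1 is concentrated near $G$, and I make no claim about homogeneous bodies. Theorems 2 and 3 are proved only for $d=2$.

**Method.** The key step of [17, §7] subtracts the outgoing wave and applies John's vertical integral to the remainder. This turns John's uniqueness proof into a resolvent estimate. We build the same subtraction into the variational form, which then becomes coercive with an absolute constant at every frequency and depth (§4). We also read John's integral as a mean-value property of the stream function (§3). Theorem 1 uses the inverse method of [6, 7], with Ursell's wave-free multipoles [18] in deep water.

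## 2. Proof of Theorem 1

A ball rotating about its centre does not disturb the water. We perturb this degenerate motion.

**Step 1: a potential without waves.** Fix $0<a_0<h/2$. If $h=\infty$, put
$$\phi=-(\partial_z+\lambda)\big(xzR^{-d-2}\big).$$
The function $xzR^{-d-2}$ is harmonic and odd in $z$. Hence $(\partial_z-\lambda)\phi$ is odd in $z$, and vanishes on $z=0$ away from the origin. Also $\phi=O(R^{-d})$ and $\nabla\phi=O(R^{-d-1})$ at infinity, and $\phi(\mathbf x,0)=-x|\mathbf x|^{-d-2}$.

If $h<\infty$, let $k>0$ solve $k\tanh kh=\lambda$. Take a real, radial, nonzero $f\in C_c^\infty(\{|\mathbf x|<a_0\})$ and put
$$\phi=\partial_x\int_{\mathbb R^{d-1}}e^{i\mathbf x\cdot\eta}\,\frac{(|\eta|^2-k^2)\cosh(|\eta|(z+h))}{|\eta|\sinh(|\eta|h)-\lambda\cosh(|\eta|h)}\,\hat f(\eta)\,d\eta .$$
The simple zero of the denominator cancels, so $\phi$ is a Schwartz function of $\mathbf x$. It is harmonic and satisfies the bottom condition. On $z=0$, the function $\phi_z-\lambda\phi$ is a nonzero multiple of $\partial_x(\Delta_{\mathbf x}+k^2)f$.

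In both cases $\phi\not\equiv0$ is real and has the form $x\,u(|\mathbf x|^2,z)$. It satisfies $\phi_z=\lambda\phi$ for $z=0$, $|\mathbf x|>a_0$. Put
$$\beta=-\int_{|\mathbf x|>a}x\,\phi(\mathbf x,0)\,d\mathbf x .$$
If $\beta$ vanished for all $a\in(a_0,2a_0)$, differentiation in $a$ would give $\phi=\phi_z=0$ on an open part of $\{z=0\}$. Unique continuation would then give $\phi\equiv0$. So we can fix $a\in(a_0,2a_0)$ with $\beta\ne0$. Changing the sign of $\phi$ if necessary, we have $\beta>0$.

**Step 2: the hull.** Let $\sigma_0(z)=2a^2-(z-a)^2$. Then $\{|\mathbf x|^2<\sigma_0(z)\}$ is a ball with centre $P=(0,a)$, waterline radius $a$, and draught $(\sqrt2-1)a<h$.

The function $u(\sigma,z)$ is smooth near the arc $\{\sigma=\sigma_0(z)\}$ in the quadrant $\sigma\ge0$, $z\le0$. At $\sigma=0$ this holds because $\phi/x$ is analytic and radial. Replace $u$ by a function in $C_c^\infty(\mathbb R^2)$ that agrees with it near this arc. For small $\varepsilon>0$, solve
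$$(1-\varepsilon u_z)\,\sigma'=2(a-z)-2\varepsilon(u+2\sigma u_\sigma),\qquad\sigma(0)=a^2,\tag{7}$$
on $[-a,3a]$, with $u$ and its partial derivatives evaluated at $(\sigma(z),z)$. Then $\sigma\to\sigma_0$ in $C^2$ as $\varepsilon\to0$.

Let the body be $\widehat B=\{|\mathbf x|^2<\sigma(z)\}$. Since $\sigma''<0$, its boundary is smooth with positive curvature. Since $\sigma'>0$ for $z\le0$, John's condition holds.

Put $\varphi=\varepsilon\phi$ and $\xi=(a-z)\mathbf e_x+x\mathbf e_z$. The vector $\nu=(\mathbf x,-\sigma'/2)$ is normal to $\Gamma$, and
$$\nabla\varphi\cdot\nu=\varepsilon x\big(u+2\sigma u_\sigma-\tfrac12u_z\sigma'\big),\qquad \xi\cdot\nu=x\big(a-z-\tfrac12\sigma'\big).$$
These agree by (7). Thus $\varphi\in H^1(\Omega)$ solves (2) for the rotation about $P$, that is, for $q=(a-z_G,0,1)$.

**Step 3: the equations of motion.** Take $m=|B|$ and $G$ on the axis. The heave equation holds because $\varphi$ is odd in $x$. The sway equation holds if we set
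$$z_G=a+\frac1m\int_\Gamma\varphi n_x=a+O(\varepsilon).$$
The divergence theorem for the field $x\xi$ on $B$ gives
$$\int_Wx^2+\int_B(z-a)=\int_\Gamma x\,\xi\cdot n=\int_\Gamma x\,\partial_n\varphi.$$
Now apply Green's formula to $x$ and $\varphi$ in $\Omega$. The bottom and infinity contribute nothing, so
$$K_{33}=\int_Wx^2+\int_B(z-z_G)=\int_\Gamma(x\,\partial_n\varphi-\varphi n_x)=-\int_Fx\varphi_z=\lambda\varepsilon\beta>0 .$$
Hence the equilibrium is stable.

Given the sway and heave equations, the roll equation is equivalent to the dot product of (3) with $q$. It therefore holds if we set
$$I=\frac{K_{33}}{\lambda}-m(z_G-a)^2-\int_\Gamma\varphi\,\partial_n\varphi=\varepsilon\beta+O(\varepsilon^2)>0 .$$

**Step 4: the density.** Let $\chi\ge0$ be a radial mollifier of integral one. On $\widehat B$ put
$$\varrho(X)=\varepsilon^2+m'r^{-d}\chi\big((X-G')/r\big),\qquad m'=m-\varepsilon^2|\widehat B|.$$
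Choose $G'=G+O(\varepsilon^2)$ on the axis so that the centre of mass is $G$. Then
$$\int\varrho\,\big(x^2+(z-z_G)^2\big)=I_0+c_\chi m'r^2,$$
where $c_\chi>0$ and $I_0=O(\varepsilon^2)$ do not depend on $r$. This equals $I$ for some $r$ of order $\sqrt\varepsilon$. Since $G'\to P$, the mollifier is supported inside $\widehat B$ for small $\varepsilon$. So $(\varphi,q)$ is a trapped mode of a body with the stated properties.

Finally, $\lambda_*=\max(|W|/m,\ K_{33}/I)$. For small $\varepsilon$ we have $|W|/m\le C/a_0$ with $C$ absolute, and $K_{33}/I\to\lambda$ as $\varepsilon\to0$. Thus $\lambda_*\to\lambda$ whenever $\lambda>C/a_0$. ∎

## 3. Translations always radiate

From now on $d=2$ and $\Gamma$ is a John hull. Then $Q=F\times(-h,0)$ is contained in $\Omega$.

Write $\lambda=k\tanh kh$, or $\lambda=k$ if $h=\infty$. Let $Y=Y_k$ be the multiple of $\cosh k(z+h)$, or of $e^{kz}$, normalised by $\int_{-h}^0Y^2=1$ and positive for $k>0$. It is holomorphic in $k$ near the positive axis, and also near $0$ if $h<\infty$. John's integral is
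$$Ju(x)=\int_{-h}^0Y(z)u(x,z)\,dz,\qquad x\in F.$$
It maps $\mathscr W$ boundedly into $H^1(F)$, because
$$\|u(\cdot,z)\|_{L^2(F)}\le\|u\|_{L^2(F)}+|z|^{1/2}\|u_z\|_{L^2(Q)}.\tag{8}$$
Let $b_\lambda^Q$ be $b_\lambda$ with $\Omega$ replaced by $Q$. Since $Y''=k^2Y$ and $Y'(0)=\lambda Y(0)$, integration by parts gives, for $f\in H^1(F)$,
$$\int_{-h}^0Y'u_z\,dz=\lambda Y(0)u(x,0)-k^2Ju,\qquad b^Q_\lambda(u,fY)=\int_F\big((Ju)'f'-k^2(Ju)f\big).\tag{9}$$
If $f\in H_0^1(F)$, then $fY$ extends by zero to an element of $\mathscr W$ that vanishes on $\Gamma$. So (2) implies $(J\varphi)''+k^2J\varphi=0$. As $J\varphi\in L^2(F)$, we obtain John's observation:
$$\text{if }\lambda>0\text{ and }\varphi\in\mathscr W\text{ solves (2), then }J\varphi=0.\tag{10}$$

**Proposition 4.** *If $\lambda>0$, $q_3=0$, and $\varphi\in\mathscr W$ solves (2), then $q=0$ and $\varphi=0$.*

*Proof.* We may assume that $q$ and $\varphi$ are real and that $q_1\ge0$. Since $\Omega$ is simply connected, there is a stream function $\psi$ such that $w=\varphi+i\psi$ is holomorphic in $\zeta=x+iz$.

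By (2), the tangential derivative of the trace of $\psi$ is, up to sign, $\lambda\varphi$ on $F$, $N\cdot q$ on $\Gamma$, and zero on the bottom. This holds in the sense of distributions along the boundary, including across the contact points. The trace is therefore continuous. Lipschitz boundary points are regular for the Dirichlet problem, so $\psi\in C(\overline\Omega)$. After adding a constant,
$$\psi=q_1z-q_2x\quad\text{on }\Gamma.\tag{11}$$

Suppose that $\psi$ is not constant. We claim that it has a limit $c$ at infinity and that $\sup\psi>c$.

*Finite depth.* Here $\varphi\in H^1(\Omega)$, so local elliptic estimates give $\varphi,\nabla\varphi\to0$ uniformly as $|x|\to\infty$. Hence $\psi$ tends to its constant bottom value $c$. If $\psi\le c$ everywhere, Hopf's lemma gives $\varphi_x=\psi_z<0$ along the whole bottom. This is impossible because $\varphi\to0$ at both ends.

*Infinite depth.* For large $|\zeta|$ with $z\le0$, put
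$$V(\zeta)=\lambda\int_0^\infty e^{-\lambda r}w(\zeta-ir)\,dr.$$
The integral converges because $w'$ is bounded at large depth. By (10), $\operatorname{Re}V=0$ on the real axis, and by Minkowski's inequality $V'\in L^2$. Schwarz reflection extends $V$ to the exterior of a disc, with finite Dirichlet integral. Therefore $V=ic+i\sum_{j\ge1}c_j\zeta^{-j}$ with real $c$ and $c_j$. Since $w=V+i\lambda^{-1}V'$, the first nonzero $c_j$ gives
$$\psi=c+c_jR^{-j}\cos j\theta+O(R^{-j-1}),\qquad-\pi\le\theta\le0.$$
So $\psi-c$ takes both signs, which proves the claim.

By the claim, $\psi$ attains its maximum. It does so on $F\cup\Gamma$, by the maximum principle. On $\Gamma$, (11) gives $\psi\le|q_2|a$, with equality at a contact point. In every case, then, the maximum is attained at some point $(x_*,0)$ with $|x_*|\ge a$.

Differentiating (10) gives $\int Y\psi_z\,dz=0$, that is,
$$Y(0)\psi(x,0)=\int_{-h}^0Y'(z)\psi(x,z)\,dz+Y(-h)\psi(x,-h).\tag{12}$$
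The last term is absent if $h=\infty$. By continuity, (12) holds for all $|x|\ge a$. The weights on the right are positive and have total mass $Y(0)$. Thus $\psi$ equals its maximum on the whole vertical line beneath $(x_*,0)$. That line contains interior points of $\Omega$, which contradicts the strong maximum principle.

So $\psi$ is constant. Then $\varphi=0$, and (11) gives $q=0$. ∎

## 4. A coercive form of the radiation problem

For $\mu>0$, define on $\mathscr W$ the bilinear form
$$T_{k,\mu}(u,v)=b_\lambda(u,v)+(k^2+\mu^2)\int_FJu\,Jv-(\mu+ik)\sum_\pm Ju(\pm a)\,Jv(\pm a).$$
It depends holomorphically on $k$. Consider the problem
$$T_{k,\mu}(u,v)=q\cdot Lv\qquad(v\in\mathscr W),\tag{13}$$
and write $\alpha_\pm=Ju(\pm a)$ and $\rho=|x|-a$. The next lemma shows that (13) is the radiation problem, with its outgoing wave replaced by a decaying exponential.

**Lemma 5.** *If $u$ solves (13), then $Ju=\alpha_\pm e^{-\mu\rho}$ for $\pm x>a$. If also $\operatorname{Im}k>0$, define*
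$$\varphi=u+\alpha_\pm\big(e^{ik\rho}-e^{-\mu\rho}\big)Y\quad\text{for }\pm x>a,\qquad \varphi=u\quad\text{elsewhere}.$$
*Then $\varphi\in\mathscr W$ solves (2), equals $u$ on $\Gamma$, and has $J\varphi(\pm a)=\alpha_\pm$.*

*Proof.* Test (13) with $fY$ for $f\in H_0^1(F)$. By (9), $(Ju)''=\mu^2Ju$, which gives the first assertion.

Next take $f=\alpha_\pm(e^{ik\rho}-e^{-\mu\rho})\in H_0^1(F)$. By (9) and integration by parts,
$$b_\lambda(fY,v)=(k^2+\mu^2)\int_FJu\,Jv-(\mu+ik)\sum_\pm\alpha_\pm Jv(\pm a).$$
Hence $b_\lambda(\varphi,v)=T_{k,\mu}(u,v)$. ∎

**Lemma 6.** *(a) For every $k>0$ and $u\in\mathscr W$,*
$$\operatorname{Re}\big[(1+i)T_{k,k}(u,\bar u)\big]\ge\tfrac16\|u\|_\lambda^2 .$$
*(b) There is an absolute constant $\delta_1>0$ such that, if $\mu h\ge1$ and $|k-\mu|\le\delta_1\mu$, then*
$$\operatorname{Re}\big[(1+i)T_{k,\mu}(u,\bar u)\big]\ge\tfrac1{24}\|u\|_\mu^2 .$$

*Proof.* (a) On $Q$ write $u=w+fY$, where $f=Ju$ and $Jw=0$. By (9) the cross terms vanish. The endpoint term in $(1+i)T_{k,k}(u,\bar u)$ is purely imaginary. Thus
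$$\operatorname{Re}\big[(1+i)T_{k,k}(u,\bar u)\big]=\int_{\Omega\setminus Q}|\nabla u|^2+b_\lambda^Q(w,\bar w)+\int_F\big(|f'|^2+k^2|f|^2\big).$$
We have $\int Y'^2\le k^2$ and $\lambda Y(0)^2=\int Y'^2+k^2$. The first identity in (9) and Cauchy–Schwarz then give John's inequality
$$\lambda|w(x,0)|^2\le\tfrac12\int_{-h}^0|w_z|^2dz .$$
With norms taken over $Q$, it follows that
$$\|w\|_\lambda^2\le3b_\lambda^Q(w,\bar w),\qquad\|fY\|_\lambda^2\le3\int_F\big(|f'|^2+k^2|f|^2\big).$$
Now use $\|u\|_\lambda^2\le2\|w\|_\lambda^2+2\|fY\|_\lambda^2$ on $Q$.

(b) Explicitly,
$$Y_k=(2k)^{1/2}\big(e^{kz}+e^{-k(z+2h)}\big)\big(1-e^{-4kh}+4kh\,e^{-2kh}\big)^{-1/2},$$
where the terms containing $h$ are omitted if $h=\infty$. The last bracket is at least $1$ for real $kh\ge1$, and its derivative in $\log k$ is bounded for $|\arg k|\le\pi/4$. So there are absolute constants $\delta_0$ and $C$ such that, for $|k-\mu|\le\delta_0\mu$,
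$$|\lambda|\le C\mu,\qquad|Y_k(z)|\le C\mu^{1/2}e^{\mu z/2}.$$
By (8),
$$\mu\sum_\pm|Ju(\pm a)|^2\le\|(Ju)'\|^2+\mu^2\|Ju\|^2\le C\|u\|_\mu^2.$$
Therefore $|T_{k,\mu}(u,v)|\le C\|u\|_\mu\|v\|_\mu$ on that disc. By Cauchy's estimate, $T_{k,\mu}-T_{\mu,\mu}$ has norm at most $C|k-\mu|/\mu$. Since $\mu\tanh\mu h\ge\mu/2$, (b) follows from (a). ∎

A related use of John's inequality is McIver and McIver's proof that the diagonal added masses of a John hull are non-negative [19].

**Proof of Theorem 2.** Let $k=\mu>0$. By Lemma 6 and Lax–Milgram, (13) has a unique solution $u$, which is real-analytic in $k$. Write $(\alpha_+,\alpha_-)=\mathcal R(k)q$, where $\mathcal R(k)$ is a $2\times3$ matrix.

If $\mathcal R(k)q=0$, then $Ju=0$ by Lemma 5, so $u$ solves (2). Conversely, by (10), any solution of (2) in $\mathscr W$ solves (13) with $\alpha_\pm=0$. So the wave-free motions are exactly $\ker\mathcal R(k)$, and their potentials are unique.

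By Proposition 4, the first two columns of $\mathcal R(k)$ are independent. The kernel is therefore spanned by a unique vector with $q_3=1$, which is analytic in $k$. It is real because its conjugate is also wave-free. Equation (2) involves only the field $\xi_q$, so $P$ and $\varphi$ do not depend on the ballast. This proves (a).

Every trapped mode is thus a multiple of $(\varphi,q)$ with $q=(z_0-z_G,\ x_G-x_0,\ 1)$. The first and second rows of (3) are (4) and (6). Given these, the third row is equivalent to the dot product of (3) with $q$, which is (5).

For a symmetric hull, uniqueness forces $x_0=0$ and $\varphi$ odd in $x$. Since also $x_G=0$, (6) holds. Finally, (4) and (5) express $(z_G,I)$ as an analytic function of $\lambda$. ∎

## 5. The added mass at complex frequencies

We first record the trace inequality
$$\|v\|_{L^2(\Gamma)}^2\le C\,\Theta(\mu)\|v\|_\mu^2,\qquad
\Theta(\mu)=\begin{cases}1,&\mu\ge1,\\ \log(2/\mu),&\mu<1,\ h=\infty,\\ \mu^{-1/2},&\mu<1,\ h<\infty.\end{cases}\tag{14}$$
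The first case follows from Friedrichs' inequality and the trace theorem.

For the second case, let $M(r)$ be the mean of $v$ on the half-circle of radius $r\ge r_0$, with $r_0$ large and fixed. Then
$$\|v-M(r_0)\|_{L^2(\Gamma)}\le C\|\nabla v\|,\qquad |M(r_0)-M(r_0/\mu)|^2\le\pi^{-1}\log(1/\mu)\|\nabla v\|^2 .$$
Friedrichs' inequality on a rescaled half-annulus gives $|M(r_0/\mu)|\le C\|v\|_\mu$.

For the third case, let $f$ be the depth average of $v$ on $F$. Then $\|v-f(a)\|_{L^2(\Gamma)}\le C\|\nabla v\|$, and (8) gives $|f(a)|^2\le2\|f\|\|f'\|\le C\mu^{-1/2}\|v\|_\mu^2$. This proves (14).

For $\operatorname{Re}s>0$ we have
$$\operatorname{Re}\big[\bar s\,b_{-s^2}(u,\bar u)\big]=\operatorname{Re}s\;\|u\|^2_{|s|^2}.\tag{15}$$
So (2) with $\lambda=-s^2$ has a unique solution $\varphi\in\mathscr W$. The *added mass matrix* is defined by $A(s)q=L\varphi$. It is holomorphic, and
$$A(\bar s)=\overline{A(s)},\qquad\operatorname{Re}[s\,\bar q\cdot A(s)q]\ge0.\tag{16}$$
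The divergence theorem on $B$ gives
$$\ell:=\int_\Gamma N=(0,\,2a,\,-2ax_G)=K(0,1,0)^{\mathsf T}.$$

**Proposition 7.** *There is a sector $\Sigma=\{s\ne0:|\arg s|<\pi/2+\delta\}$, with $\delta>0$, such that the following hold.*

*(i) $A$ continues holomorphically across $i\mathbb R\setminus\{0\}$. For $\lambda>0$ we have $A(-i\sqrt\lambda)q=Lu$, where $u$ solves (13) with $\mu=k$.*

*(ii) For some $s_0$, $A$ continues to $\Sigma\cap\{|s|>s_0\}$, and both $A$ and $(E+A)^{-1}$ are bounded there.*

*(iii) If $h<\infty$, then $A$ is meromorphic near $0$. Its first row is holomorphic there, and $A_{11}(0)\ge0$.*

*(iv) If $h=\infty$, then $A$ is holomorphic in $\Sigma$. There are $\kappa\in(0,1)$ and a real matrix $A^0$, with $A^0_{11}\ge0$, such that*
$$A(s)=-\frac2\pi\,\ell\ell^{\mathsf T}\log s+A^0+O(|s|^\kappa)\qquad(s\to0\text{ in }\Sigma).\tag{17}$$

*Proof.* (i) Put $s=-i\omega$ with $\omega(k)=\sqrt{\lambda(k)}$. Near any $\mu>0$, the map $k\mapsto s$ is biholomorphic and takes $\operatorname{Im}k>0$ to $\operatorname{Re}s>0$. For $k$ near $\mu$, problem (13) is uniquely solvable by Lemma 6(a), and $Lu$ is holomorphic in $k$. By Lemma 5, $Lu=A(s)q$ when $\operatorname{Im}k>0$.

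This extends $A$ to discs centred on the negative imaginary axis. The extensions agree on overlaps because they agree in the right half-plane. Conjugation treats the positive imaginary axis.

(ii) As $\mu\to\infty$, $\omega(\mu\zeta)/\omega(\mu)\to\sqrt\zeta$ uniformly near $\zeta=1$. Lemma 6(b) therefore extends $A$ to the discs $|s+i\omega|<c\,\omega$ for all large $\omega$, with a fixed $c>0$. On these discs $A$ is bounded, by (14). Also $\bar q\cdot Aq=\overline{T_{k,\mu}(u,\bar u)}$, so
$$\operatorname{Re}\big[(1-i)\,\bar q\cdot(E+A)q\big]\ge\bar q\cdot Eq .$$
This bounds $(E+A)^{-1}$. For small $\delta$, the far part of $\Sigma$ is covered by these discs, their conjugates, and the sector $|\arg s|\le\pi/2-\delta$. In that last sector both bounds follow from (14)–(16).

(iii) Take $\mu=1$. The form $T_{0,1}$ is a rank-two perturbation of $\int_\Omega\nabla u\cdot\nabla v+\int_FJu\,Jv$, which is coercive on $\mathscr W=H^1(\Omega)$. So $T_{k,1}$ is a holomorphic Fredholm family of index zero near $k=0$.

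For small $k$ on the positive imaginary axis, $\lambda<0$. If $u$ then solves (13) with $q=0$, Lemma 5 gives $\varphi=0$, hence $\alpha_\pm=0$ and $u=0$. By the analytic Fredholm theorem, the inverse of $T_{k,1}$ is meromorphic near $0$. The map $k\mapsto s$ is biholomorphic near $0$, so $A$ is meromorphic there too.

Let $\varphi_j$ be the potential of the $j$th unit vector. For small real $s>0$, (14) gives
$$0\le A_{jj}=\|\varphi_j\|_{s^2}^2\le C/s.$$
Since $\ell_1=0$, Poincaré's inequality gives $|A_{1j}|\le C\|\nabla\varphi_j\|\le Cs^{-1/2}$. So $A_{1j}$ has no pole at $0$.

(iv) Now Lemma 6(b) applies for every $\mu>0$, and $\omega=\sqrt k$. The proof of (ii) extends $A$ to all of $\Sigma$, with $|A(s)|\le C\log(2+1/|s|)$.

We first prove (17) for real $s>0$. Put $\mu=s^2$, $\tau=-z+ix$ and
$$\mathcal G_\mu=\pi^{-1}\operatorname{Re}\big[e^{\mu\tau}\mathrm E_1(\mu\tau)\big],$$
where $\mathrm E_1$ is the exponential integral. The origin lies outside $\overline\Omega$, so $\mathcal G_\mu$ is harmonic in $\Omega$. On $F$ we have $(\partial_z+\mu)\mathcal G_\mu=\pi^{-1}\operatorname{Re}(1/\tau)=0$. The standard expansions of $\mathrm E_1$ show that $\mathcal G_\mu\in\mathscr W$ and that
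$$\mathcal G_\mu=-\pi^{-1}(\log\mu+\log R+\gamma)+O(\mu|\log\mu|)$$
on $\Gamma$, together with first derivatives. Here $\gamma$ is Euler's constant.

Since $\int_\Gamma\partial_n\log R=-\pi$, the function $N_j+\pi^{-1}\ell_j\partial_n\log R$ has mean zero on $\Gamma$. By the Riesz theorem, it is the Neumann datum of a harmonic function $w_j$ with finite Dirichlet integral and $\partial_zw_j=0$ on $F$. Even reflection shows that $w_j$ is a constant plus $O(1/R)$ at infinity. Take this constant to be zero, so that $w_j\in\mathscr W$.

The remainder $r=\varphi_j-\ell_j\mathcal G_\mu-w_j$ satisfies
$$b_{-\mu}(r,v)=-\mu\int_Fw_jv-\ell_j\int_\Gamma v\,\partial_n\big(\mathcal G_\mu+\pi^{-1}\log R\big).$$
Taking $v=r$ and using (14) gives $\|r\|_\mu\le C\mu^{1/2}$, and then $|Lr|\le C\mu^{1/4}$. So (17) holds on the positive axis, with error $O(s^{1/2})$ and
$$A^0_{ij}=\int_\Gamma N_i\big(w_j-\pi^{-1}\ell_j(\log R+\gamma)\big).$$
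In particular $A^0_{11}=\|\nabla w_1\|^2\ge0$.

The error in (17) is holomorphic in $\Sigma$ and is $O(\log(1/|s|))$ there as $s\to0$. Apply the two-constants theorem in the regions
$$\{\epsilon/2<|s|<2\epsilon,\quad 0<\pm\arg s<\pi/2+\delta\}.$$
At points with $|s|=\epsilon$ and $|\arg s|\le\pi/2+\delta/2$, the harmonic measure of the real side is bounded below, independently of $\epsilon$. So the error is $O(\epsilon^\kappa)$ at these points, for some $\kappa>0$. Replace $\delta$ by $\delta/2$. ∎

## 6. Proof of Theorem 3

### The evolution

Write $q'=(q_2,q_3)$, and identify it with $(0,q_2,q_3)$. Let $H=L^2(F)\times\mathbb C^2$, with squared norm $\|\eta\|^2+\bar q'\cdot K'q'$. Define the quadratic form
$$\mathfrak a[\eta,q']=\min\Big\{\|\nabla p\|^2+\big|E^{-1/2}(Lp-Kq')\big|^2:\ p\in\mathscr W,\ p|_F=\eta\Big\}.$$
It is densely defined. It is closed, because $\mathfrak a+\|\cdot\|_H^2$ is the square of a quotient norm of $\mathscr W\times\mathbb C^2$ with an equivalent Hilbert norm. Let $\Lambda\ge0$ be the associated self-adjoint operator. If $\mathfrak a[\eta,q']=0$, then $p=0$ and $q'=0$. So $\ker\Lambda=\{0\}$.

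For $U=(\eta,q')$ in the form domain, let $p$ be the minimiser, and define the sway by $m\ddot q_1=(Lp)_1$. Testing $\ddot U+\Lambda U=0$ with $(0,r')$ and with $(v|_F,0)$ gives
$$E\ddot q+Kq=Lp,\qquad\frac{d^2}{dt^2}\int_Fpv+\int_\Omega\nabla p\cdot\nabla v=-\ddot q\cdot Lv .$$
This is the weak form of (1). The *finite-energy motions* are
$$U(t)=\cos(t\sqrt\Lambda)U_0+\sin(t\sqrt\Lambda)U_1,\qquad U_0,U_1\in H .$$

Release from rest means $U_0=(0,(q^0)')$, $U_1=0$, $q_1(0)=q_1^0$ and $\dot q_1(0)=0$. This $U_0$ lies in the form domain. Hence $p$ is bounded and continuous with values in $\mathscr W$, and $\ddot q$ is bounded and continuous.

Taking Laplace transforms gives $L\hat p=-A(s)(s^2\hat q-sq^0)$. Therefore
$$Z(s)\hat q=sM(s)q^0,\qquad M=E+A,\qquad Z=K+s^2M.\tag{18}$$

### The poles

By (16), $\operatorname{Re}[s^{-1}\bar q\cdot Zq]\ge\operatorname{Re}s\;\bar q\cdot Eq$. So $Z$ is invertible for $\operatorname{Re}s>0$. By Proposition 7(ii), it is also invertible for large $s\in\Sigma$, and $\hat q=O(1/|s|)$ there.

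Suppose that $Z(-i\sqrt\lambda)q=0$ with $\lambda>0$ and $q\ne0$. With $u$ as in Proposition 7(i),
$$0=\operatorname{Im}(\bar q\cdot Aq)=-\operatorname{Im}T_{k,k}(u,\bar u)=k\big(|\alpha_+|^2+|\alpha_-|^2\big).$$
So $u$ solves (2), and $(u,q)$ is a trapped mode. Conversely, by (10), every trapped mode gives such a null vector. The nonzero imaginary zeros of $\det Z$ are thus exactly the points $\pm i\sqrt\lambda$ at which a mode is trapped.

These zeros do not accumulate at $0$. For $h<\infty$ this follows from Proposition 7(iii). For $h=\infty$, let $S$ be the Schur complement of the entry $M_{11}$ in $M$. Since $\ell_1=0$ and $m+A^0_{11}>0$, (17) gives
$$S=S^0-\frac2\pi\,\ell'\ell'^{\mathsf T}\log s+O(|s|^\kappa)\tag{19}$$
with a constant matrix $S^0$. Hence $\det Z=s^2M_{11}\det(K'+s^2S)\neq0$ for small $s\in\Sigma$. So there are only finitely many trapping frequencies.

Since $\ddot q$ is bounded, $|s^2\hat q-sq^0|\le C/\operatorname{Re}s$. The nonzero imaginary poles of $\hat q$ are therefore simple. By (18) their residues lie in $\ker Z$, so they contribute trapped-mode oscillations to $q(t)$.

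### Part (a)

Suppose that no mode is trapped, and let $V=(0,(q^0)')$. The function
$$\big((\Lambda+s^2)^{-1}V,V\big)_H=s^{-1}\hat q(s)\cdot K\bar q^0$$
extends continuously to $i\mathbb R\setminus\{0\}$. By Stone's formula and $\ker\Lambda=\{0\}$, the spectral measure of $V$ is absolutely continuous. So is the mixed spectral measure of $V$ with any vector of $H$. The Riemann–Lebesgue lemma gives $(U(t),V)_H\to0$ for every finite-energy motion. Since $q^0$ is arbitrary, $q'(t)\to0$.

Conversely, a trapped mode gives the eigenvector $(\lambda\varphi|_F,q')$ of $\Lambda$. It has $q_3\ne0$ by Proposition 4, so its roll does not decay.

### Part (b)

The first row of (18) reads
$$\hat q_1=\frac{q_1^0}{s}+\frac1{m+A_{11}}\sum_{j=2,3}A_{1j}\Big(\frac{q_j^0}{s}-\hat q_j\Big).\tag{20}$$

*Finite depth.* Since $\ker\Lambda=\{0\}$,
$$s\hat U(s)=s^2(\Lambda+s^2)^{-1}U_0\to0\qquad(s\downarrow0).$$
So the meromorphic function $\hat q'$ is regular at $0$. By (20) and Proposition 7(iii), $\hat q_1$ has at most a simple pole there, with residue $q_1^\infty$.

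Move the Bromwich contour to a long vertical segment on $\operatorname{Re}s=-c$, continued by two rays that go to infinity leftwards inside $\Sigma$. Jordan's lemma permits this because $\hat q=O(1/|s|)$. For small $c>0$, only the poles on the imaginary axis are crossed. The remaining integral is $O(e^{-ct})$.

*Infinite depth.* Eliminating $\hat q_1$ from (18) gives $(K'+s^2S)\hat q'=sS(q^0)'$. We have $K'^{-1}\ell'=(1,0)^{\mathsf T}$. So (19) and (20) yield
$$\hat q'=sK'^{-1}S^0(q^0)'-\frac2\pi(\ell\cdot q^0)\binom10s\log s+O(|s|^{1+\kappa}),\qquad \hat q_1=\frac{q_1^\infty}{s}+O(|s|^{\kappa-1}).$$

The function $\det Z$ has finitely many zeros in each closed subsector of $\Sigma$. Choose $\theta\in(\pi/2,\pi/2+\delta)$ so that none has $\pi/2<|\arg s|\le\theta$. For large $t$, move the contour to the curve $\mathcal C_t$ formed by the rays $\arg s=\pm\theta$, $|s|\ge1/t$, and the arc $|s|=1/t$ joining them. This crosses only the trapped-mode poles.

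Hankel's formula is
$$\frac1{2\pi i}\int_{\mathcal C_t}e^{st}s^\nu\,ds=\frac{t^{-\nu-1}}{\Gamma(-\nu)},$$
where $\Gamma$ now denotes the gamma function. This formula and its derivative in $\nu$ show that $1/s$, $s$ and $s\log s$ contribute $1$, $0$ and $t^{-2}$, respectively. After rescaling $s$ by $t$, a term $O(|s|^\nu)$ contributes $O(t^{-\nu-1})$. The part of $\mathcal C_t$ outside a fixed disc contributes an exponentially small amount.

Since $\ell\cdot q^0=2a(q_2^0-x_Gq_3^0)$, the stated asymptotics follow. ∎
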